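# Exact limit of phase estimation with non-Gaussian states heralded from Gaussian resources by adaptive linear optics

Claude

*Autonomous unpublished manuscript*

## Abstract

Non-Gaussian optical probes are usually heralded from Gaussian light, so their quantum Fisher information (QFI) should be weighted by their generation probability. Kiryu *et al.* showed that, for a fixed interferometer followed by photon counting, this effective QFI (EQFI) is at most the QFI of the input, and hence at most $8\bar n(\bar n+1)$ for $\bar n$ input photons on average. We determine what remains of these two bounds when feed-forward and arbitrary heralding measurements are allowed. The energy bound holds unchanged and is tight for every such circuit and every pure or mixed Gaussian input. The proof uses the total variance of the photon-pair annihilation operators, which adaptive linear optics cannot increase on average. For a sample of transmissivity $\eta$, heralding can improve on squeezed vacuum by at most a factor $1/[1-(1-\eta)^2]$. The comparison with the input QFI, in contrast, fails by an unbounded factor. We construct a circuit of beam splitters and photon counters that reaches an EQFI of order $\bar n^2$ from weakly squeezed inputs whose QFI is of order $\bar n$.

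## I. INTRODUCTION

Coherent and squeezed light can be produced on demand. Non-Gaussian light is usually obtained by interfering such Gaussian states and measuring some of the outputs [1,2]. Because a given outcome is rare, scalable architectures add feed-forward: earlier outcomes decide which modes are kept, how they are combined, and what is measured next [3]. Feed-forward is powerful enough to make linear optics universal for quantum computation [4].

Non-Gaussian states are also attractive for phase estimation. The best Gaussian probe with mean photon number $\bar n$ is squeezed vacuum, whose quantum Fisher information (QFI) is $8\bar n(\bar n+1)$ [5]. Non-Gaussian states of the same energy can have arbitrarily large QFI [6], and they retain an advantage under other constraints on the prepared probe [7]. It is therefore natural to ask whether any heralding circuit, adaptive or not, can turn $\bar n$ Gaussian photons into more information than squeezed vacuum provides.

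Previous studies answer this question for fixed circuits. Postselection after the encoding gives no average gain [8]. Kiryu, Tanji, Ueda, Fukui, and Takeoka [9] treated heralding before the encoding. They defined the effective QFI (EQFI) $\bar F_Q$ as the QFI averaged over heralding outcomes and proved

$$
\bar F_Q\le F_Q^{\rm in}\le 8\bar n(\bar n+1),\tag{1}
$$

where $F_Q^{\rm in}$ is the QFI of the input. Their proof assumes a pure input, one fixed interferometer, photon-number-resolving detection (PNRD), and a phase shift on all unmeasured modes. Guo *et al.* found no success-weighted advantage for three specific heralded operations [10]. Matsubara *et al.* [11] and Gong and Guha [12] proved the energy bound for multimode and ancilla-assisted Gaussian probes. By data processing, their results cover any heralding measurement after a fixed circuit.

None of these arguments covers general feed-forward. Once the routing depends on the outcomes, even the outcome-averaged probe is non-Gaussian. A phase-sensitive measurement can also convert a large mean photon number into a large variance. The elementary estimate $\bar F_Q\le4\langle\hat N^2\rangle\le12\bar n^2+8\bar n$, with $\hat N$ the total photon number, leaves room for an advantage of up to 50%. Yadin *et al.* [13] found monotones of adaptive linear optics, but these concern the sensing of displacements.

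In this work we prove that $8\bar n(\bar n+1)$ is the exact maximum of the EQFI over all adaptive passive circuits with arbitrary destructive measurements. The proof gives explicit penalties for spending photons on heralding, dividing the squeezing among modes, and displacing the input. It extends to adaptively chosen sources and yields a bound for lossy samples. We then show that the first inequality in Eq. (1) has no such extension, even up to a constant factor.

## II. GAUSSIAN RESOURCES AND ADAPTIVE HERALDING

Consider finitely many modes with annihilation operators $\hat a_i$ and total photon number $\hat N=\sum_i\hat a_i^\dagger\hat a_i$. For the input state $\rho_{\rm in}$, write $\alpha_i=\langle\hat a_i\rangle$ and $\hat d_i=\hat a_i-\alpha_i$, and define

$$
\Gamma_{ij}=\langle\hat d_j^\dagger\hat d_i\rangle,\qquad \nu=\operatorname{Tr}\Gamma,\qquad \bar n=\langle\hat N\rangle=\nu+\|\alpha\|^2 .\tag{2}
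$$

The matrix $\Gamma$ is positive semidefinite. For a product of displaced squeezed states with squeezing parameters $r_k$, it is diagonal with entries $\sinh^2r_k$. We also allow mixed and entangled Gaussian inputs.

An *adaptive circuit* consists of finitely many rounds, each with three steps:

1. Append vacuum modes.
2. Apply a passive linear optical unitary.
3. Measure a subset $B$ of the modes with an arbitrary positive operator-valued measure, and discard $B$.

Every choice may depend on all earlier outcomes. These are the operations of Ref. [13], except that we count coherent light entering the circuit as part of the input. A local oscillator inside a detector belongs to the measurement and is not counted. The model includes multiplexing, breeding, internal loss, inefficient detectors, and joint non-Gaussian measurements. The circuit of Ref. [9] is a single round with PNRD.

We need only one property of the measurement. If outcome $y$ has probability $P(y)$ and leaves the other modes in the state $\rho_y$, then

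$$
\sum_yP(y)\,\rho_y=\operatorname{Tr}_B\rho .\tag{3}
$$

Sums are read as integrals for continuous outcomes.

Let $x$ be the complete record of outcomes and $\rho_x$ the final state. A subset $A$ of the remaining modes, which may depend on $x$, undergoes the phase shift $e^{i\theta\hat N_A}$. The other modes are kept as a reference for the final measurement.

## III. LIMIT OF PHASE ESTIMATION VIA ADAPTIVELY HERALDED STATES

In this section we show that no adaptive circuit outperforms a squeezed vacuum carrying the same energy as the circuit's Gaussian input.

The record $x$ is independent of $\theta$, so the information available per run is the EQFI of Ref. [9],

$$
\bar F_Q=\sum_xP(x)\,F_Q(\rho_x)\le4\sum_xP(x)\operatorname{Var}_{\rho_x}(\hat N_A).\tag{4}
$$

Here we used that the QFI is at most four times the variance of the generator, with equality for pure states [14].

The photon-number variance can grow during an adaptive circuit, as Sec. IV will show. We therefore follow a different quantity. For an operator $\hat O$, let

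$$
v_\rho(\hat O)=\langle\hat O^\dagger\hat O\rangle-|\langle\hat O\rangle|^2=\min_{z\in\mathbb C}\big\langle(\hat O-z)^\dagger(\hat O-z)\big\rangle .
$$

This is nonnegative. It is concave in $\rho$ because it is a minimum of linear functions. For any state with finite $\langle\hat N^2\rangle$, define the *pair variance*

$$
\Pi(\rho)=\sum_{i,j}v_\rho(\hat a_i\hat a_j)=\langle\hat N(\hat N-1)\rangle-\|C\|_2^2,\qquad C_{ij}=\langle\hat a_i\hat a_j\rangle,\tag{5}
$$

where $\|\cdot\|_2$ is the Frobenius norm. It is a second-order analogue of the total quadrature variance used in Ref. [13], which corresponds to $\sum_iv_\rho(\hat a_i)$.

Consider the effect of one round on $\Pi$:

- Appending vacuum modes adds only vanishing terms to the sum in Eq. (5).
- A passive unitary with mode matrix $U$ conserves $\hat N$ and maps $C$ to $UCU^{T}$, so it leaves $\Pi$ unchanged.
- Tracing out $B$ deletes nonnegative terms, so $\Pi(\operatorname{Tr}_B\rho)\le\Pi(\rho)$.
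- Concavity and Eq. (3) give $\sum_yP(y)\Pi(\rho_y)\le\Pi(\operatorname{Tr}_B\rho)$.

These statements hold separately for every history of outcomes, so they can be iterated however the later rounds are chosen. Finally, we trace out the reference modes. Writing $\rho_x^A$ for the reduced state on $A$, we obtain

$$
\sum_xP(x)\,\Pi(\rho_x^A)\le\Pi(\rho_{\rm in}).\tag{6}
$$

The same steps applied to $\langle\hat N\rangle$ show that $\bar n_A\equiv\sum_xP(x)\langle\hat N_A\rangle_{\rho_x}\le\bar n$.

Next we relate $\Pi$ to the photon-number variance of an arbitrary state. The matrix $C$ is complex symmetric, so by Takagi's factorization [15] a passive change of modes makes it diagonal. Let $n_k$ be the mean photon numbers of these modes. The Cauchy–Schwarz inequality gives

$$
|\langle\hat a_k^2\rangle|^2\le\langle\hat a_k^\dagger\hat a_k\rangle\langle\hat a_k\hat a_k^\dagger\rangle=n_k(n_k+1),
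$$

a step also used for Gaussian probes in Ref. [12]. Summing over $k$ gives $\|C\|_2^2\le\langle\hat N\rangle^2+\langle\hat N\rangle$. By Eq. (5),

$$
\operatorname{Var}(\hat N)=\Pi+\|C\|_2^2+\langle\hat N\rangle-\langle\hat N\rangle^2\le\Pi+2\langle\hat N\rangle .\tag{7}
$$

We apply Eq. (7) to each $\rho_x^A$ and use Eqs. (4) and (6). For every input with finite $\langle\hat N^2\rangle$, Gaussian or not, and every adaptive circuit,

$$
\bar F_Q\le4\,\Pi(\rho_{\rm in})+8\,\bar n_A .\tag{8}
$$

It remains to evaluate $\Pi$ for a Gaussian input. We have

$$
\hat a_i\hat a_j-\langle\hat a_i\hat a_j\rangle=\big(\hat d_i\hat d_j-\langle\hat d_i\hat d_j\rangle\big)+\big(\alpha_i\hat d_j+\alpha_j\hat d_i\big).
$$

The two brackets are uncorrelated, because centered Gaussian moments of third order vanish. Wick's theorem then gives

$$
v(\hat a_i\hat a_j)=\Gamma_{ii}\Gamma_{jj}+|\Gamma_{ij}|^2+|\alpha_i|^2\Gamma_{jj}+|\alpha_j|^2\Gamma_{ii}+2\operatorname{Re}(\alpha_i^*\Gamma_{ij}\alpha_j).
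$$

Summing over $i$ and $j$, and using $\alpha^\dagger\Gamma\alpha\le\nu\|\alpha\|^2$, we find

$$
\begin{aligned}
\Pi(\rho_{\rm in})&=\nu^2+\operatorname{Tr}\Gamma^2+2\nu\|\alpha\|^2+2\alpha^\dagger\Gamma\alpha\\
&\le2\bar n^2-(\nu^2-\operatorname{Tr}\Gamma^2)-2\|\alpha\|^4 .
\end{aligned}\tag{9}
$$

Equations (8) and (9) give our main result. **For every Gaussian input and every adaptive circuit,**

$$
\boxed{\;\bar F_Q\le8\bar n(\bar n+1)-8(\bar n-\bar n_A)-4\big(\nu^2-\operatorname{Tr}\Gamma^2\big)-8\|\alpha\|^4 .\;}\tag{10}
$$

All three subtracted terms are nonnegative. The first charges for every photon that is measured, lost, or kept as a reference. The second charges for spreading the fluctuations over several modes, and the third for displacement.

A squeezed vacuum sent directly through the sample attains $8\bar n(\bar n+1)$, so this value is the exact maximum. Conversely, attaining it requires $\alpha=0$, $\operatorname{rank}\Gamma\le1$, and $\bar n_A=\bar n$. A pure Gaussian input must then be a squeezed vacuum in a single mode, and every measured mode must be in vacuum almost surely. Any circuit that lets light reach a heralding detector is strictly suboptimal.

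The energy bound also holds when the sources themselves are chosen adaptively. Suppose that the circuit may at any time append a fresh Gaussian state selected according to the record. This permits, for example, feed-forward displacements made with a coherent beam. Require that the mean photon numbers of all injected states add up to at most $\bar n$ for every record. Let $b\ge0$ be the unused part of this budget, and set

$$
V=\Pi+2(b+1)\big(\langle\hat N\rangle+b\big).\tag{11}
$$

Before any light is injected, $V=2\bar n(\bar n+1)$. The operations of Sec. II leave $b$ fixed and do not increase $V$ on average.

Now inject a Gaussian state with mean photon number $\epsilon\le b$. Pairs of new modes add at most $2\epsilon^2$ to $\Pi$, by Eq. (9). Pairs with one old and one new mode add at most $2\epsilon\langle\hat N\rangle$. The sum $\langle\hat N\rangle+b$ is unchanged, so $V$ changes by at most

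$$
2\epsilon^2+2\epsilon\langle\hat N\rangle-2\epsilon\big(\langle\hat N\rangle+b\big)=-2\epsilon(b-\epsilon)\le0 .
$$

At the end, $V\ge\Pi(\rho_x^A)+2\langle\hat N_A\rangle\ge\operatorname{Var}(\hat N_A)$, and hence $\bar F_Q\le8\bar n(\bar n+1)$ again. The budget cannot be imposed only on average over records: injecting a squeezed vacuum with $\bar n/p$ photons with probability $p$ would give the unbounded value $8\bar n(\bar n/p+1)$.

Other passive encodings are covered as well. Let the generator be $\hat G=\sum_{ij}g_{ij}\hat a_i^\dagger\hat a_j$, where the Hermitian matrix $g$ has spectrum in $[-g_-,g_+]$ with $g_\pm\ge0$. In terms of spectral projectors,

$$
g=\int_0^{g_+}\mathbb 1(g>t)\,dt-\int_0^{g_-}\mathbb 1(g<-t)\,dt .
$$

Each projector corresponds to the number operator of a set of modes, whose variance is at most $\Pi(\rho_x)+2\langle\hat N\rangle_{\rho_x}$. The triangle inequality for standard deviations, followed by averaging over $x$, gives

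$$
\bar F_Q\le8(g_++g_-)^2\,\bar n(\bar n+1).\tag{12}
$$

For semidefinite $g$ we can take $g_++g_-=\|g\|$, and squeezed vacuum in an extremal eigenmode attains the bound.

Finally, let every mode of $A$ pass through a sample of transmissivity $0<\eta<1$, and put $\ell=1-\eta$. We use the purification method of Escher *et al.* [16]. Purify $\rho_x$ and model the loss by beam splitters into an environment $E$. A phase rotation of $E$ does not change the accessible state. For any real $\kappa$, the output therefore has a purification with generator $\hat N_A-\kappa\hat N_E$, where $\hat N_A$ counts both transmitted and lost photons. Given $N_A$, the number $N_E$ is binomial with parameter $\ell$. The QFI of each branch is thus at most

$$
4(1-\kappa\ell)^2\operatorname{Var}(\hat N_A)+4\kappa^2\eta\ell\,\langle\hat N_A\rangle .
$$

We have shown that the averaged variance is at most $2\bar n(\bar n+1)$ and that $\bar n_A\le\bar n$. Averaging and then minimizing over $\kappa$ gives

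$$
\bar F_Q^{(\eta)}\le\left[\frac1{8\bar n(\bar n+1)}+\frac{\ell}{4\eta\bar n}\right]^{-1}=\frac{8\eta\,\bar n(\bar n+1)}{\eta+2\ell(\bar n+1)} .\tag{13}
$$

For comparison, a centered single-mode Gaussian state with principal quadrature variances $v_\pm$, in vacuum units, has QFI $(v_+-v_-)^2/(1+v_+v_-)$ [17]. Attenuated squeezed vacuum has $v_\pm=\eta e^{\pm2r}+\ell$, which gives $F_{\rm sq}^{(\eta)}=8\eta^2\bar n(\bar n+1)/(1+2\eta\ell\bar n)$. Hence

$$
\frac{\bar F_Q^{(\eta)}}{F_{\rm sq}^{(\eta)}}\le\frac{1+2\eta\ell\bar n}{1-\ell^2+2\eta\ell\bar n}\le\frac1{1-(1-\eta)^2}.\tag{14}
$$

At 10% loss, no adaptive circuit can exceed squeezed vacuum by more than a factor $100/99$, at any energy.

## IV. EXAMPLE: HERALDED SINGLE PHOTONS WITH FEED-FORWARD

We now examine the first inequality in Eq. (1), with $F_Q^{\rm in}=4\operatorname{Var}(\hat N)$ for a pure input. This is the relevant comparison when the squeezing per mode is limited, so that the optimal state of Sec. III is unavailable.

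The inequality survives feed-forward if all measurements are PNRD and all remaining modes pass through the sample. In that case $N_A$ plus the number of detected photons has the same distribution as the input photon number. The law of total variance then gives $\sum_xP(x)\operatorname{Var}_{\rho_x}(\hat N_A)\le\operatorname{Var}(\hat N)$. We show that dropping either condition allows an unbounded violation.

Fix any $r>0$. Take an even number $M$ of squeezed vacua with parameter $r$, and one coherent state $|\beta\rangle$ with $|\beta|^2=M\sinh^2r$. Then $\bar n=2M\sinh^2r$ and

$$
F_Q^{\rm in}=(4\cosh^2r+2)\,\bar n .\tag{15}
$$

A fixed interferometer with a reference arm can gain a squeezing-dependent factor, as in Caves's scheme [18], but it cannot change the scaling. Appendix B shows that, without feed-forward and for any heralding measurement,

$$
\bar F_Q\le8\bar n\cosh2r .\tag{16}
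$$

Our adaptive circuit first combines the squeezed vacua in pairs into $M/2$ two-mode squeezed vacua and applies PNRD to each idler. Each pair heralds a single photon with probability $\sinh^2r/\cosh^4r$, and we discard the signal otherwise. The number $K$ of single photons has mean $\bar n/(4\cosh^4r)$.

The photons are then merged into one mode, one at a time. For every $n\ge0$, Appendix A constructs a finite adaptive circuit of beam splitters and PNRD that converts $|n\rangle|1\rangle$ into a Fock state $|n'\rangle$ with known $n'$ and

$$
\mathbb E[n']\ge n+\tfrac18 .\tag{17}
$$

The average includes all outcomes. Starting from vacuum and using all $K$ photons, we obtain a Fock state $|n\rangle$ with

$$
\mathbb E[n]\ge\frac{\mathbb E[K]}8=\frac{\bar n}{32\cosh^4r}.\tag{18}
$$

The last stage is the known interferometer fed by a Fock state and a coherent state [19]. We mix $|n\rangle$ and $|\beta\rangle$ on a balanced beam splitter, send one output through the sample, and keep the other. In terms of the beam-splitter inputs,

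$$
2\hat N_A=\hat a_1^\dagger\hat a_1+\hat a_2^\dagger\hat a_2+(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1).
$$

The three terms are uncorrelated in $|n\rangle|\beta\rangle$, with variances $0$, $|\beta|^2$, and $2n|\beta|^2+n+|\beta|^2$. The state is pure, so its QFI is at least $2n|\beta|^2=n\bar n$. With Eq. (18),

$$
\boxed{\;\bar F_Q\ge\frac{\bar n^2}{32\cosh^4r}.\;}\tag{19}
$$

Thus $\bar F_Q/F_Q^{\rm in}$ grows linearly with $M$, however weak the squeezing. By Eq. (10), the order $\bar n^2$ is the best possible. By Eq. (16), it cannot be reached without feed-forward.

One phase-sensitive measurement can replace both the coherent state and the reference arm. Take only $M$ squeezed vacua, with $M$ divisible by four, so that $\bar n=M\sinh^2r$ and $F_Q^{\rm in}=8\bar n\cosh^2r$. From the two halves of the sources, build independent Fock states $|n_1\rangle$ and $|n_2\rangle$. Each has mean photon number at least $\bar n/(32\cosh^4r)$.

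Mixing them on a balanced beam splitter, as in Ref. [20], gives a state $\sum_kc_k|k\rangle|n_1+n_2-k\rangle$ with $4\operatorname{Var}(\hat N_A)=2n_1n_2+n_1+n_2$. Now measure the second mode in the discrete Fourier basis of $|0\rangle,\dots,|n_1+n_2\rangle$. Every outcome leaves a pure single-mode probe with the same photon-number distribution $|c_k|^2$. Therefore

$$
\bar F_Q\ge2\,\mathbb E[n_1]\,\mathbb E[n_2]\ge\frac{\bar n^2}{512\cosh^8r}.\tag{20}
$$

## V. CONCLUSION

We have shown that $8\bar n(\bar n+1)$ is the largest EQFI obtainable from Gaussian light by passive optics, arbitrary destructive measurements, and feed-forward. The reason is that these operations cannot increase the pair variance on average, while a Gaussian state has pair variance at most $2\bar n^2$. In a lossy sample, any advantage over squeezed vacuum is at most of second order in the loss.

The value of heralding therefore depends on which resource is limited. If only the energy is limited, heralding gives no advantage for a lossless sample. If the squeezing per mode is limited, heralding with feed-forward raises the EQFI from order $\bar n$ to order $\bar n^2$, with all failures counted.

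These statements concern local estimation as measured by the QFI. The construction in Sec. IV assumes ideal components, and its constants are not optimized. We have not determined the exact optimum under loss, or whether $g_++g_-$ in Eq. (12) can be replaced by $\|g\|$ for generators with eigenvalues of both signs.

## Appendix A: Merging a single photon into a Fock state

Here we prove Eq. (17). Combining Fock states by partial detection and feed-forward was studied by Cable [21]. Motes *et al.* [22] obtained large Fock states at a polynomial, superlinear cost by recycling failed fusions. Our circuit interrupts a failing fusion at the first detected photon, using the adaptive absorption technique of Ref. [23], and then recovers most of the remaining light.

For $n=0$ we simply keep the photon, so let $n\ge1$. We write states as polynomials in the creation operators $u,w$ of two modes, acting on vacuum. A beam splitter with $c=\sqrt{n/(n+1)}$ and $s=1/\sqrt{n+1}$ turns $|n\rangle|1\rangle$ into

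$$
f(u,w)=\frac{(cu+sw)^n(su-cw)}{\sqrt{n!}} .
$$

Since $ns^2=c^2$ and $(n+1)sc=\sqrt n$,

$$
\partial_wf=-\frac{w\,(cu+sw)^{n-1}}{\sqrt{(n-1)!}} .\tag{A1}
$$

Fix an integer $L$ and let $\tau_j=1-j/L$. Send mode $w$ through up to $L$ beam splitters, where the $j$th has transmissivity $\tau_j/\tau_{j-1}$. Apply PNRD to each reflected beam, and stop at the first nonzero count.

If no photon is ever counted, the unnormalized state is $f(u,0)$. This is the Fock state $|n+1\rangle$, obtained with probability

$$
P_0=(n+1)c^{2n}s^2=\Big(\frac n{n+1}\Big)^n>\frac1e .\tag{A2}
$$

If the first nonzero count occurs at step $j$ and equals $k$, Taylor expansion in the reflected mode gives the unnormalized state

$$
\frac{L^{-k/2}}{\sqrt{k!}}\,(\partial_w^kf)(u,\sqrt{\tau_j}\,w).
$$

At fixed $n$, the events with $k\ge2$ therefore have total probability $O(1/L)$. After such an event we count the photons left in mode $w$, which leaves some Fock state in mode $u$.

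For $k=1$, write $\tau=\tau_j$ and use the orthonormal modes $(\sqrt n\,u+\sqrt\tau\,w)/\sqrt{n+\tau}$ and $(\sqrt n\,w-\sqrt\tau\,u)/\sqrt{n+\tau}$. By Eq. (A1), the normalized state in these modes is, up to a sign,

$$
\sqrt{1-p}\,|n,0\rangle+\sqrt p\,|n-1,1\rangle,\qquad p=\frac1{1+\tau}.\tag{A3}
$$

It occurs with probability

$$
\frac{P_0}{L}\,\tau(1+\tau)\,h_n(\tau),\qquad h_n(\tau)=\Big(1+\frac1n\Big)\Big(1+\frac\tau n\Big)^{n-2}.\tag{A4}
$$

The matrix $\langle\hat a_j^\dagger\hat a_i\rangle$ of the state (A3) is

$$
\begin{pmatrix}n-p&\sqrt{np(1-p)}\\ \sqrt{np(1-p)}&p\end{pmatrix}.
$$

Its determinant is $(n-1)p^2$, and its larger eigenvalue is at least $n-p\ge n-1$. The smaller eigenvalue is therefore at most $p^2$, and it vanishes for $n=1$. We rotate to the eigenmodes and count the photons in the weaker one. Because the total photon number is exactly $n$, this leaves a known Fock state, with at least $n-p^2$ photons on average.

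As $L\to\infty$, the sum over $j$ converges to a Riemann integral. For $n=1$, the mean gain $\mathbb E[n']-n$ tends to $P_0=1/2$. For $n\ge2$,

$$
\liminf_{L\to\infty}\big(\mathbb E[n']-n\big)\ge P_0(1-I_n),\qquad I_n=\int_0^1\frac{\tau}{1+\tau}\,h_n(\tau)\,d\tau .\tag{A5}
$$

For $\tau\ge1/2$ we have $1+1/n\le(1+\tau/n)^2$, so $h_n(\tau)\le e^\tau$. Since $h_n$ is nondecreasing, $h_n(\tau)\le\sqrt e$ for $\tau\le1/2$. Moreover $\tau/(1+\tau)\le(1+4\tau)/9$, which is equivalent to $(1-2\tau)^2\ge0$. Hence

$$
\begin{aligned}
I_n&\le\sqrt e\int_0^{1/2}\frac{\tau\,d\tau}{1+\tau}+\int_{1/2}^1\frac{1+4\tau}9\,e^\tau d\tau\\
&=\sqrt e\Big(\frac12-\ln\frac32\Big)+\frac{e+\sqrt e}9<0.65 .
\end{aligned}
$$

The limiting gain exceeds $0.35/e>1/8$. For each $n$, a finite $L$ therefore satisfies Eq. (17).

## Appendix B: Circuits without feed-forward

Here we derive Eq. (16) by a variant of the Gaussian estimates in Refs. [11,12]. Take a product of displaced squeezed states with $r_1\ge r_2\ge\cdots\ge0$, a fixed passive unitary, and a fixed set $A$ of $m$ modes. Any measurement may be performed on the other modes.

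By Eqs. (3) and (4) and the concavity of the variance, $\bar F_Q\le4\operatorname{Var}(\hat N_A)$, evaluated in the Gaussian state before the measurement. With $D_{ij}=\langle\hat d_i\hat d_j\rangle$, and subscripts denoting restriction to $A$, Wick's theorem gives

$$
\operatorname{Var}(\hat N_A)=\operatorname{Tr}\Gamma_A^2+\operatorname{Tr}\Gamma_A+\|D_A\|_2^2+\operatorname{Var}\Big(\sum_{i\in A}(\alpha_i^*\hat d_i+\alpha_i\hat d_i^\dagger)\Big).
$$

The matrices $\Gamma$ and $D$ have singular values $\sinh^2r_k$ and $\sinh r_k\cosh r_k$, respectively. The $k$th singular value of a submatrix does not exceed that of the full matrix [15]. The last term is a quadrature variance and is at most $e^{2r_1}\|\alpha\|^2$. Thus

$$
\bar F_Q\le8\sum_{k=1}^m\sinh^2r_k\cosh^2r_k+4e^{2r_1}\|\alpha\|^2 .\tag{B1}
$$

Since $\cosh^2r_k\le\cosh2r_1$ and $e^{2r_1}\le2\cosh2r_1$, the right-hand side is at most $8\bar n\cosh2r_1$, which is Eq. (16).
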